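\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MVE}{\textsf{MVE}}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Streaming Ellipsoidal Rounding of High-Dimensional Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the one-pass approximation guarantee for Ellipsoidal Rounding and Convex Hull Coresets of general, not necessarily symmetric, point sets in $\R^d$. If the convex hull has aspect ratio at most $\kappa$, where $\kappa\ge d^2$, our deterministic algorithm stores $\cO(d\log\kappa)$ points and has guarantee $\cO(d\sqrt{\ell})$, for $\ell=\min\{d,\log\kappa\}$. The previous guarantee was $\cO(d\log\kappa)$, by Makarychev, Manoj and Ovsiankin (STOC 2024), and it is nearly optimal for monotone algorithms. We also show that our rounding is optimal among all randomized algorithms with $d^{\cO(1)}$ bits of memory, up to a constant factor if $\log\kappa\ge\log^3 d$ and up to $\cO(\sqrt{\log\log d})$ otherwise. Our coreset guarantee is optimal up to a constant factor among algorithms that store $d\,\ell^{\cO(1)}$ points.
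\end{abstract}

\section{Introduction}

A streaming algorithm cannot afford to keep the convex hull of its input, so it has to replace the hull by a simpler body. In high dimensions the usual choice is an ellipsoid. By John's theorem~\cite{John48}, every convex body in $\R^d$ lies between an ellipsoid and its concentric $d$-fold expansion. The factor $d$ is tight for the simplex, and it drops to $\sqrt d$ for centrally symmetric bodies. Such \emph{roundings} are used for preconditioning in convex optimization, sampling and volume estimation.

We study how much of John's guarantee survives when the points are seen only once. Makarychev, Manoj and Ovsiankin~\cite{MMO24} gave the first streaming algorithm that comes close to it on general inputs. Its guarantee is $\cO(d\log\kappa)$, where $\kappa$ bounds the aspect ratio of the hull, and a variant selects a coreset whose hull approximates that of the input. They asked whether the dependence on $\kappa$ is necessary, and answered this for \emph{monotone} algorithms, which never retract a part of their outer ellipsoid and derive each inner ellipsoid from the previous one and the new point. Such algorithms have guarantee $\Omega(d\log\kappa/\log d)$. For unrestricted algorithms we know of no earlier lower bound above the offline factor $d$.

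We show that a dependence on $\kappa$ is necessary, but that it is quadratically smaller and eventually stops growing. With $\ell=\min\{d,\log\kappa\}$, our data structure, the Guarded Ellipsoid Cover, stores $\cO(d\log\kappa)$ points and gives guarantee $\cO(d\sqrt\ell)$ for both the rounding and the coreset. This is below the monotone lower bound once $\log\kappa=\omega(\log^2d)$, and it is always $\cO(d^{3/2})$.

The data structure carries over to ellipsoids the idea of the Guarded Ball Cover of Halld\'orsson, Matsakis and Vesel\'y~\cite{HMV25}. A point that escapes an expansion of the current enclosing body is kept as a guard, the body is recomputed from the guards, and the first point of the stream stands in for guards that have become negligible. Asymmetric inputs are difficult because the center of the rounding has to move. With guards, we can leave the center at the first point throughout the stream and move it once, when an answer is requested.

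We also prove that every randomized algorithm with $d^{\cO(1)}$ bits of memory has rounding guarantee $\Omega(d\sqrt\ell)$ if $\log\kappa\ge\log^3d$. For smaller $\kappa$ we obtain $\Omega(d\sqrt{\ell/\log\ell})$, which leaves a gap of $\cO(\sqrt{\log\log d})$. In particular, guarantee $\cO(d)$ is impossible already for $\kappa=d^2$. For coresets, we prove the bound $\Omega(d\sqrt\ell)$ for all $\kappa\ge d^2$, provided that $d\,\ell^{\cO(1)}$ points are stored.

\section{Preliminaries}

The input is a sequence $S$ of points in $\R^d$, $d\ge2$, which is read once and contains no deletions. Let $K=\conv(S)$. The \emph{aspect ratio} of $K$ is $R(K)/r(K)$, where $R(K)$ is the radius of its smallest enclosing ball and $r(K)$ is that of its largest inscribed ball. The algorithm is given a number $\kappa\ge d^2$ that bounds the aspect ratio at the time of the query; earlier prefixes of the stream may be degenerate. We write $\ell=\min\{d,\log\kappa\}$ and $[n]=\{1,\dots,n\}$. Logarithms are binary.

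For a positive definite matrix $A$, let $E(A)=\{x: x\T A^{-1}x\le1\}$. We write $A\preceq B$ if $B-A$ is positive semidefinite. Recall that $x\in tE(A)$ if and only if $xx\T\preceq t^2A$, and that $\max_{x\in E(A)}\langle x,y\rangle=(y\T Ay)^{1/2}$. For a finite set $X$, let $\MVE(X)$ be the ellipsoid of minimum volume that is \emph{centered at the origin} and contains $X$.

An \emph{$\alpha$-rounding} of $S$ is a point $c$ and an ellipsoid $E$ centered at the origin such that
\[ c+E\ \subseteq\ K\ \subseteq\ c+\alpha E . \]
An \emph{$\alpha$-coreset} for the convex hull is a set $S'\subseteq S$ and a point $c\in\conv(S')$ such that $K\subseteq c+\alpha(\conv(S')-c)$. These are the objects sought in Problems~1 and~2 of~\cite{MMO24}. We call $\alpha$ the \emph{guarantee}.

\subsection{Related Work}

Agarwal and Sharathkumar~\cite{AS15} approximated the Diameter and the Minimum Enclosing Ball of a stream by covering it with balls of geometrically growing radii. Halld\'orsson et al.~\cite{HMV25} showed that one guard per ball suffices, together with the first point. For ellipsoids, the matching measure of progress is the determinant, as in the offline algorithms of Khachiyan~\cite{Kha96} and of Kumar and Y{\i}ld{\i}r{\i}m~\cite{KY05}.

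Mukhopadhyay et al.~\cite{MSS10} showed that greedily enlarging a single ellipsoid has an unbounded guarantee. For symmetric inputs, Makarychev et al.~\cite{MMO22} obtained an $\cO(\sqrt{d\log\kappa})$-rounding. We borrow their device of using $\kappa$ to keep the ellipsoid from becoming too thin. Independently, Woodruff and Yasuda~\cite{WY22} selected $\cO(d\log n)$ out of $n$ points with polynomially bounded integer coordinates, so that the sum of their outer products dominates the outer product of every input point. They also symmetrize inputs about the first point. Theorem~\ref{th:main} below is a domination statement of the same kind. How to adapt these two algorithms to the rounding of asymmetric inputs was left open in~\cite{MMO24}.

The $\cO(d\log\kappa)$-rounding of~\cite{MMO24} (see also the recent thesis~\cite{Ovs26}) assumes that a ball inside $K$, of radius comparable to $r(K)$, is given. Without this, the guarantees there depend on the inradii of the prefixes of the stream. For integer coordinates in $[-U,U]$ they are $\cO(d\log(dU))$, with a coreset of $\cO(d\log(dU))$ points. The rounding algorithm of~\cite{MMO24} keeps only $\cO(d^2)$ numbers and has fast updates. Ours uses a logarithmic factor more space and solves convex programs.

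On the negative side, the reductions in~\cite{AS15,WY22} hide one point among many nearly orthogonal ones. They give bounds of at most $\sqrt d$ on the distortion, which is below John's factor. We hide $\Theta(d)$ points over $\Theta(\ell)$ rounds that reuse one subspace. A shared subspace that is swamped by long vectors also appears in the lower bound of Indyk et al.~\cite{IMOR20} for composable coresets. Our set systems are related to the induced matchings built from inner products in~\cite{FLNRRS02,AMS12}; induced matchings were applied to graph streams in~\cite{GKK12}.

\section{The Guarded Ellipsoid Cover}

We store the first point $p_1$ and translate the stream so that $p_1=0$. The Guarded Ellipsoid Cover is a set $Q\subseteq S$ of nonzero points, called \emph{guards}. It determines
\[
\lambda=\max_{q\in Q}\lVert q\rVert,\qquad \rho=\delta\lambda,\qquad X=Q\cup\{\rho e_1,\dots,\rho e_d\},\qquad\text{where }\ \delta=\frac1{6\kappa\sqrt d}
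\]
and $e_1,\dots,e_d$ is the standard basis. The points $\pm\rho e_j$ span a small neighborhood of $p_1$, which represents the deleted guards. Initially $Q$ is empty, and then $\MVE(X)$ is taken to be $\{0\}$.

We measure only the memory kept between arrivals, and we assume that convex programs are solved exactly.

\begin{algorithm}
\caption{Processing a point $p\in S$ that arrives after $p_1=0$}\label{alg}
\begin{algorithmic}[1]
\If{$p\notin 2\cdot\MVE(X)$}
  \State $Q\gets Q\cup\{p\}$ and $\rho\gets\delta\max_{q\in Q}\lVert q\rVert$ \Comment{$p$ becomes a guard}
  \State $Q\gets\{q\in Q:\lVert q\rVert>\rho/\sqrt d\}$ \Comment{Drop guards close to $p_1$}
  \State $X\gets Q\cup\{\rho e_1,\dots,\rho e_d\}$
\EndIf
\end{algorithmic}
\end{algorithm}

We call an execution of lines 2--4 an \emph{update}. The ellipsoid in line 1 has the following standard description.

\begin{lemma}[John~\cite{John48}; see also~\cite{KW60,Ball97}]\label{lm:john}
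If a finite set $X$ spans $\R^d$, then $\MVE(X)=E(A)$ for a matrix $A=\sum_{x\in X}w_xxx\T$ with $w_x\ge0$ and $\sum_xw_x=d$, where $w_x>0$ only if $x\T A^{-1}x=1$.
\end{lemma}

Since $w_xxx\T\preceq A$, the last condition implies that $w_x\le1$ for all $x$. We first check that dropping guards does not shrink the symmetric hull of $X$.

\begin{lemma}\label{lm:close}
The value $\rho$ never decreases. If an update for $p$ changes $X$ to $X'$, then $X\cup\{p\}\subseteq\conv(X'\cup-X')$.
\end{lemma}

\begin{proof}
Line 3 keeps the longest guard, so the new value $\rho'$ is at least $\rho$. A point of $X\cup\{p\}$ that is missing from $X'$ is either some $\rho e_j$ or has length at most $\rho'/\sqrt d$. In both cases it lies in $\conv\{\pm\rho'e_1,\dots,\pm\rho'e_d\}$.
\end{proof}

Next, the volumes of consecutive ellipsoids grow geometrically.

\begin{lemma}\label{lm:grow}
If an update other than the first changes $\MVE(X)$ from $E(A)$ to $E(A')$, then $\det A'\ge1.8\det A$.
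\end{lemma}

\begin{proof}
Let $B=A+pp\T$. By line 1, $\det B=(1+p\T A^{-1}p)\det A>5\det A$. By Lemma~\ref{lm:close}, $E(A')$ contains $p$ and the old set $X$. With the weights of Lemma~\ref{lm:john} for $A$, this gives
\[ \tr(A'^{-1}B)=\sum_{x\in X}w_x\,x\T A'^{-1}x+p\T A'^{-1}p\le d+1 . \]
The eigenvalues of $A'^{-1}B$ are positive, so the AM--GM inequality yields $\det B\le(1+1/d)^d\det A'\le e\det A'$. Finally, $5/e>1.8$.
\end{proof}

Each input point lies in the doubling of some past ellipsoid. We now cover all of these by one ellipsoid, defined by the current guards.

\begin{theorem}\label{th:main}
At all times, $|Q|=\cO(d\log\kappa)$. Let $m=\min\{|Q|,d^2\}=\cO(d\ell)$. If $K$ has aspect ratio at most $\kappa$, then one can compute from $Q$ a probability distribution $\mu$ on $Q$ such that $M=\sum_{q\in Q}\mu_qqq\T$ is positive definite and
\[ pp\T\preceq 8mM\qquad\text{for all }p\in S. \]
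\end{theorem}

\begin{proof}
Let $\lambda$ and $\rho$ be the current values, and let $q$ be the oldest current guard. By line 3, $\lVert q\rVert>\delta\lambda/\sqrt d$. Right after $q$ was added, the ellipsoid contained the points $\pm\delta\lVert q\rVert e_j$, and hence a ball of radius $\delta^2\lambda/d$. The current ellipsoid has at most the volume of a ball of radius $\lambda$. Lemma~\ref{lm:grow} thus gives $1.8^{|Q|-1}\le(d/\delta^2)^{2d}=(6\kappa d)^{4d}$, which proves the first claim.

If $|Q|\le d^2$, let $\mu$ be uniform. Otherwise, apply Lemma~\ref{lm:john} to $Q$ within its linear span and let $\mu$ be the normalized weights; then $qq\T\preceq dM$ for all $q\in Q$. In both cases,
\begin{equation}\label{eq:dom}
\sum_{q\in Q}w_qqq\T\preceq mM\qquad\text{whenever }0\le w_q\le1\text{ and }\sum_{q\in Q}w_q\le d .
\end{equation}

Let $p\in S$ be nonzero, and let $E(A)$ be the ellipsoid right after $p$ was processed. By line 1 or Lemma~\ref{lm:close}, $pp\T\preceq4A$. Write $A=\sum_xw_xxx\T$ as in Lemma~\ref{lm:john}. Each $x$ in this sum is a current guard or has length at most $\rho$. Hence (\ref{eq:dom}) gives
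\begin{equation}\label{eq:reg}
pp\T\preceq4mM+4d\rho^2I .
\end{equation}

It remains to absorb the last term. Let $r=r(K)$. Since $0\in K$, we have $\lambda\le2R(K)\le2\kappa r$, and so $4d\rho^2\le4r^2/9\le r^2/2$. For a unit vector $y$, the width of $K$ in direction $y$ is at least $2r$, so some $p\in S$ has $\langle p,y\rangle^2\ge r^2$. By (\ref{eq:reg}), $4m\,y\T My\ge r^2/2\ge4d\rho^2$. Thus $M$ is positive definite and $4d\rho^2I\preceq4mM$.
\end{proof}

\section{Applications}

\paragraph*{Ellipsoidal Rounding}
The ellipsoid $E(8mM)$ contains $S$, but its center $p_1$ may be a vertex of $K$. To move the center, we look for a distribution on $Q_0=Q\cup\{0\}$ with two properties. Its covariance should dominate a constant multiple of $M$, which controls the discarded points. Also, no point of $Q_0$ should be far from its mean, which yields a large inscribed ellipsoid. We fix two thirds of the probability mass for the first purpose and optimize the last third for the second.

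For a distribution $\pi$ on $Q_0$, let $\nu=(\mu+\mathbf 1_0+\pi)/3$, where $\mathbf 1_0$ is the point mass at $0$. Let $c$ and $\Sigma$ be the mean and the covariance matrix of $\nu$. For every $\pi$,
\begin{equation}\label{eq:cov}
\Sigma=\frac12\sum_{x,x'\in Q_0}\nu_x\nu_{x'}(x-x')(x-x')\T\ \succeq\ \nu_0\sum_{q\in Q}\nu_qqq\T\ \succeq\ \frac M9 .
\end{equation}

Choose $\pi$ to maximize $\det\Sigma$. We analyze this choice by the usual lifting~\cite{Kha96}. Let $\hat x=(x,1)\in\R^{d+1}$, $H=\sum_x\nu_x\hat x\hat x\T$ and $f(x)=\hat x\T H^{-1}\hat x$. Taking a Schur complement gives $\det H=\det\Sigma$ and $f(x)=1+(x-c)\T\Sigma^{-1}(x-c)$. When $\pi$ moves toward the point mass at $x\in Q_0$, the derivative of $\ln\det H$ is $\frac13\big(f(x)-\sum_{x'}\pi_{x'}f(x')\big)$. At the maximum this is not positive. Since $\pi\le3\nu$ and $\sum_{x'}\nu_{x'}f(x')=\tr(H^{-1}H)=d+1$, we get $f(x)\le3(d+1)$. Therefore,
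\begin{equation}\label{eq:near}
(x-c)\T\Sigma^{-1}(x-c)\le3d+2\le4d\qquad\text{for all }x\in Q_0 .
\end{equation}

The algorithm returns $c$ and $E=E(\Sigma)/(2\sqrt d)$. For the inner containment we use the variance argument from the proof of John's theorem. Take $y$ with $y\T\Sigma y=1$, and let $Z=\langle x-c,y\rangle$ for $x$ drawn from $\nu$. Then $Z$ has mean $0$ and variance $1$, and $Z\ge-2\sqrt d$ by (\ref{eq:near}). With $h=\max_{x\in Q_0}\langle x-c,y\rangle$,
\[ 0\le\mathbb E\big[(h-Z)(Z+2\sqrt d)\big]=2\sqrt d\,h-1 . \]
So $h\ge1/(2\sqrt d)=\max_{x\in E}\langle x,y\rangle$. This holds in every direction, and hence
\begin{equation}\label{eq:inner}
c+E\subseteq\conv(Q_0)\subseteq K .
\end{equation}

For the outer containment, let $p\in S$. Theorem~\ref{th:main} and (\ref{eq:cov}) give $p\in\sqrt{72m}\,E(\Sigma)$, and (\ref{eq:near}) for $x=0$ gives $-c\in2\sqrt d\,E(\Sigma)$. Adding the two, we obtain
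\begin{equation}\label{eq:outer}
K\subseteq c+\alpha E\qquad\text{for }\ \alpha=17\sqrt{dm}+4d .
\end{equation}

\begin{corollary}\label{cor:round}
If $\conv(S)$ has aspect ratio at most $\kappa$, then the Guarded Ellipsoid Cover yields an $\cO(d\sqrt\ell)$-rounding of $S$ while storing $\cO(d\log\kappa)$ points.
\end{corollary}

\paragraph*{Coreset for the Convex Hull}
We return $Q_0$ and the same center $c$. By (\ref{eq:inner}), $E\subseteq\conv(Q_0)-c$. So (\ref{eq:outer}) gives $K\subseteq c+\alpha(\conv(Q_0)-c)$.

\begin{corollary}\label{cor:hull}
If $\conv(S)$ has aspect ratio at most $\kappa$, then the $\cO(d\log\kappa)$ stored points form an $\cO(d\sqrt\ell)$-coreset for the convex hull.
\end{corollary}

\paragraph*{Integer Coordinates}
Suppose that $K$ is full-dimensional and that all coordinates are integers in $[-U,U]$. As in~\cite{WY22,MMO24}, no bound on the aspect ratio is then needed. Run Algorithm~\ref{alg} with $\delta=0$, taking ellipsoids and determinants within the span of $Q$. No guard is dropped and (\ref{eq:reg}) holds with $\rho=0$. So (\ref{eq:inner}) and (\ref{eq:outer}) remain valid, and we only have to bound $|Q|$.

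An update that keeps the span multiplies the determinant by at least $1.8$, by Lemma~\ref{lm:grow}. Consider an update that raises the dimension to $j$, by a point $p$ at distance $h_j$ from the old span. In the proof of Lemma~\ref{lm:grow} we now have $\det B=h_j^2\det A$ and $\tr(A'^{-1}B)\le j$, so $\det A'\ge h_j^2\det A$. (The initial, empty determinant is $1$.) The product $h_1\cdots h_d$ is the absolute determinant of $d$ independent integer vectors, so it is at least $1$. The final determinant is at most $(4dU^2)^d$. Hence $1.8^{|Q|-d}\le(4dU^2)^d$.

\begin{corollary}
For integer coordinates in $[-U,U]$, storing $\cO(d\log(dU))$ points suffices for a rounding and a coreset with guarantee $\cO\big(d\sqrt{\min\{d,\log(dU)\}}\big)$.
\end{corollary}

\section{Lower Bounds for Ellipsoidal Rounding and Convex Hull Coresets}

Our first bound applies to arbitrary algorithms. We charge only for the bits kept between arrivals; random bits, computation and the position in the stream are free. The hard instances have integer coordinates in $[-\kappa,\kappa]$. On such inputs Algorithm~\ref{alg} keeps $\cO(d^2\log^2\kappa)$ bits, so the bound applies to it whenever $\log\kappa\le d^{\cO(1)}$.

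The instances are built from set systems. A \emph{$(k,\theta)$-design} on a ground set $V$ is a list of \emph{families}, each consisting of $b$ pairwise disjoint $k$-subsets of $V$, such that every set has at most $\theta$ elements in the union of any one other family. The basic example is the \emph{Reed--Solomon design}. For a prime $q\in[k,2k]$, it has ground set $[b]\times[k]\times\F_q$ and one family for each of the $q^\theta$ polynomials $f$ over $\F_q$ of degree less than $\theta$. The $a$-th set of this family is $\{(a,i,f(i)):i\in[k]\}$.

For small $k$ and constant $\theta$, this design has too few families to exhaust a polynomial memory. The next lemma, proved in Appendix~\ref{app}, provides enough of them.

\begin{lemma}\label{lm:design}
For every integer $C\ge1$ there is $\theta\ge1$ such that the following holds for all large $d$ and all integers $k$ with $(\log d)^{1/3}\le k\le\sqrt d/2$. There is a $(k,\theta)$-design with at least $d^C$ families, $|V|\le d/2$ and $b=\Omega(d/(k^2\log k))$. If $k\ge(\log d)^{4/3}$, then $b=\Omega(d/k^2)$.
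\end{lemma}

\begin{theorem}\label{th:lbround}
Fix an integer $C\ge1$, let $d$ be large and let $\kappa\ge d^2$. Suppose that a randomized one-pass algorithm keeps at most $d^C$ bits, and that it returns an $\alpha$-rounding with probability at least $2/3$ on every stream of integer points in $[-\kappa,\kappa]^d$ whose hull has aspect ratio at most $\kappa$. Then $\alpha=\Omega(d\sqrt{\ell/\log\ell})$. If $\log\kappa\ge\log^3d$, then $\alpha=\Omega(d\sqrt\ell)$. The implied constants depend only on $C$.
\end{theorem}

\begin{proof}
The stream has $L$ rounds, each presenting a random half of many families. One family per round is special, and it influences the stream only after its round is over. If all special families are absent, the hull projects into a small simplex of dimension $\Theta(d)$. If they are present, it extends far beyond this simplex along every axis. The algorithm cannot tell these cases apart.

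\emph{Parameters.} Let $s=d^C$, $L=\lfloor\ell/8\rfloor$ and $N=32L^2s$. Let $k=\lfloor\sqrt L\rfloor$ if $\log\kappa\ge\log^3d$, and $k=\lfloor\sqrt{L/\log L}\rfloor$ otherwise. We have to show that $\alpha=\Omega(dk)$. Since $2\log d\le\ell\le d$, the value $k$ is in the range of Lemma~\ref{lm:design}, and in the first case $k\ge(\log d)^{4/3}$. As $LN\le d^{C+3}$, the lemma gives a $(k,\theta)$-design with $\theta=\cO(1)$, $b=\Omega(d/L)$ and families $\cF_{i,g}$ for $i\in[L]$, $g\in[N]$. Remove sets from the families if necessary, so that $Lb\le d/2$ and still $Lb=\Omega(d)$. Add unused elements to $V$ so that $|V|+Lb=d$. We write a point of $\R^d$ as $(x,z)$, with $x\in\R^V$ and $z\in\R^{[L]\times[b]}$.

\emph{The stream.} An instance is given by indices $\gamma_1,\dots,\gamma_L\in[N]$ and bits $\beta_{i,g}$. Let $T_{j,1},\dots,T_{j,b}$ be the sets of the special family $\cF_{j,\gamma_j}$. For $i\in[L]$ and a $k$-set $F\subseteq V$, define the point $p(i,F)=(x,z)$ by
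\[
x_v=\begin{cases}2^i&\text{if }v\in F,\\0&\text{otherwise,}\end{cases}\qquad\qquad
z_{j,a}=\begin{cases}-2^{i-j}\,|F\cap T_{j,a}|&\text{if }j<i,\\0&\text{if }j\ge i.\end{cases}
\]
Among the indices, this point depends only on $\gamma_1,\dots,\gamma_{i-1}$. The stream starts with $0,e_1,\dots,e_d$ and continues with rounds $i=1,\dots,L$. Round $i$ goes through all $g\in[N]$ and $F\in\cF_{i,g}$ in a fixed order. It presents $p(i,F)$ if $\beta_{i,g}=1$, and the origin otherwise.

All points are integral and have length at most $2^{L+1}k<4^L\le\kappa^{1/4}$. The initial simplex has inradius $1/(d+\sqrt d)$. So the aspect ratio is at most $2d\kappa^{1/4}\le\kappa$.

\emph{The geometry.} For $j\in[L]$ and $a\in[b]$, consider the linear function $\varphi_{j,a}(x,z)=z_{j,a}+2^{-j}\sum_{v\in T_{j,a}}x_v$. Then
\begin{equation}\label{eq:phi}
\varphi_{j,a}(p(i,F))=\begin{cases}0&\text{if }j<i,\\2^{i-j}\,|F\cap T_{j,a}|&\text{if }j\ge i.\end{cases}
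\end{equation}
We call the points $t_{j,a}=p(j,T_{j,a})$ \emph{targets}, whether or not they occur in the stream. They satisfy $\varphi_{j,a}(t_{j,a})=k$.

Suppose that $\beta_{j,\gamma_j}=0$ for all $j$. Then each presented set $F$ has $\sum_a|F\cap T_{j,a}|\le\theta$ for every $j$. On each initial point, the values $\varphi_{j,a}$ are nonnegative and sum to at most $1$. Together with (\ref{eq:phi}), this shows that on all of $K$,
\begin{equation}\label{eq:simplex}
\varphi_{j,a}\ge0\ \text{ for all }j,a,\qquad\text{and}\qquad\sum_{j,a}\varphi_{j,a}\le2\theta .
\end{equation}
Suppose further that $(c,E)$ is an $\alpha$-rounding of this stream and that $c+\alpha E$ contains all targets. Since $c+E\subseteq K$ and $E=-E$, the maximum of $\varphi_{j,a}$ on $E$ is at most $\varphi_{j,a}(c)$. Hence $k=\varphi_{j,a}(t_{j,a})\le(1+\alpha)\varphi_{j,a}(c)$. Summing over $j$ and $a$ and applying (\ref{eq:simplex}) to $c$ gives
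\[ 1+\alpha\ge\frac{Lbk}{2\theta}=\Omega(dk). \]
It remains to show that both suppositions hold in some run of the algorithm.

\emph{Hiding the targets.} For $0\le j\le L$, define a distribution $\cD_j$ on instances as follows. The indices $\gamma_i$ are independent and uniform. The bit $\beta_{i,\gamma_i}$ is $1$ for $i\le j$ and $0$ for $i>j$. All other bits are independent and uniform. Let $W$ be the event that the returned ellipsoid $c+\alpha E$ contains all targets. It is determined by the output and the indices.

Fix $j\in[L]$ and draw an instance from the even mixture of $\cD_{j-1}$ and $\cD_j$. Let $Y$ consist of the random bits of the algorithm and of the indices and bits of the rounds before $j$. In the mixture, the row $\beta_j=(\beta_{j,g})_{g\in[N]}$ is uniform, and $\beta_j$, $\gamma_j$, $Y$ are independent. The memory $\Pi$ at the end of round $j$ is a function of $Y$ and $\beta_j$. Therefore the mutual information satisfies
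\[
I(\beta_{j,\gamma_j};\,Y,\Pi,\gamma_j)=\frac1N\sum_{g\in[N]}I(\beta_{j,g};\,Y,\Pi)\le\frac{I(\beta_j;\,Y,\Pi)}N=\frac{I(\beta_j;\,\Pi\mid Y)}N\le\frac sN .
\]
Conditioning on the uniform bit $\beta_{j,\gamma_j}$ recovers $\cD_{j-1}$ or $\cD_j$. By Pinsker's inequality, the laws of $(Y,\Pi,\gamma_j)$ under these two distributions are within total variation distance $\sqrt{2s/N}=1/(4L)$. Given this triple, the later indices, the later rounds and the output are generated in the same way under both. So the two probabilities of $W$ differ by at most $1/(4L)$.

Under $\cD_L$ all targets occur in the stream, so $W$ has probability at least $2/3$. Under $\cD_0$ it therefore has probability at least $2/3-1/4>1/3$. As the algorithm fails with probability at most $1/3$, some run under $\cD_0$ returns an $\alpha$-rounding for which $W$ holds.
\end{proof}

For coresets we use the coreset-based model of~\cite{HMV25}. Space is the number of input points held, the output consists of held points, and a point that has been let go is lost. Any other memory is free.

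\begin{theorem}\label{th:lbhull}
Fix an integer $C\ge1$, let $d$ be large and let $\kappa\ge d^2$. Suppose that a randomized coreset-based algorithm holds at most $d\,\ell^C$ points, and that it returns an $\alpha$-coreset with probability at least $2/3$ on every stream as in Theorem~\ref{th:lbround}. Then $\alpha=\Omega(d\sqrt\ell)$.
\end{theorem}

\begin{proof}
The previous proof used the symmetry of $E$. The hull of a coreset need not be symmetric, so we add coordinates that move the targets to the opposite side of the simplex.

Let $s=d\,\ell^C$, $L=\lfloor\ell/8\rfloor$, $k=\lfloor\sqrt L\rfloor$, $b=\lfloor d/(4L)\rfloor$, $N=\lceil4s/b\rceil$ and $\theta=3(C+2)$. For large $d$ we have $k\ge2\theta$ and $LN\le\ell^{C+2}\le k^\theta$. So we can take the families $\cF_{i,g}$ from the Reed--Solomon design. Its ground set has at most $2Lb$ elements; pad it so that $|V|+2Lb=d$. Points are now triples $(x,z,y)$, with $y\in\R^{[L]\times[b]}$.

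Draw the indices $\gamma_i$ independently and uniformly, and set all bits $\beta_{i,g}$ to $1$. If $F$ is the $a$-th set of its family, extend $p(i,F)$ by $y_{i,a}=1$ and zeros elsewhere. The stream starts with the origin, the unit vectors of the $y$-coordinates and the \emph{negated} unit vectors of the other coordinates. The rounds follow as before. All lengths are at most $4^L$, so the aspect ratio is again at most $\kappa$. Define
\[ \psi_{j,a}(x,z,y)=\theta\sum_{i\le j}2^{i-j}y_{i,a}-\varphi_{j,a}(x,z). \]
Let $F$ be the $a'$-th set of its family. In the Reed--Solomon design, $F$ can meet $T_{j,a}$ only if $a=a'$. By (\ref{eq:phi}), $\psi_{j,a}(p(i,F))$ equals $2^{i-j}(\theta-|F\cap T_{j,a}|)$ if $a=a'$ and $j\ge i$, and it is $0$ otherwise. Checking the initial points as well, we find that:
\begin{enumerate}
\item[i)] $\psi_{j,a}(t_{j,a})=\theta-k\le-k/2$, while $\psi_{j,a}\ge0$ on every other point of the stream;
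\item[ii)] on each point of the stream, the positive values among the $\psi_{j,a}$ sum to at most $2\theta$.
\end{enumerate}

The points held at the end of round $j$ are independent of $\gamma_j$, and each of them comes from at most one family. So in expectation they include at most $s/N\le b/4$ targets of round $j$, and these targets do not appear again. By Markov's inequality, with probability at least $1/2$ the output contains at most $Lb/2$ targets. Thus some run returns an $\alpha$-coreset $(S',c)$ for which $J=\{(j,a):t_{j,a}\notin S'\}$ has size at least $Lb/2$.

For $(j,a)\in J$, write $t_{j,a}=\alpha u-(\alpha-1)c$ with $u\in\conv(S')$. By i), $\psi_{j,a}(u)\ge0$, and so $(\alpha-1)\psi_{j,a}(c)\ge k/2$. By ii), $\sum_{(j,a)\in J}\psi_{j,a}(c)\le2\theta$. Summing over $J$ gives $\alpha-1\ge Lbk/(8\theta)=\Omega(d\sqrt\ell)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lm:design}}\label{app}

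If $k\ge d^{1/10}$, use the Reed--Solomon design with $\theta=10C$ and $b=\lfloor d/(4k^2)\rfloor\ge1$. From now on let $k<d^{1/10}$, and put $n=\lfloor\log d/(10\log k)\rfloor\ge1$. For large $d$,
\begin{equation}\label{eq:n}
d^{1/20}\le k^n\le d^{1/10}\qquad\text{and}\qquad n+1\le\log d\le k^3 .
\end{equation}

\paragraph*{A common construction}
Suppose we are given primes $q_1,\dots,q_k\le P$, not necessarily distinct, for an integer $P\le k^2$. Suppose we are also given elements $\xi_i\in\F_{q_i}$ and, for every family $g$, vectors $u_{g,i}\in\F_{q_i}^n$. For $x\in\mathbb Z^n$ let
\[ \sigma_g(i,x)=2\langle x,u_{g,i}\rangle-\xi_i\langle u_{g,i},u_{g,i}\rangle\in\F_{q_i} . \]
The ground set $V_0$ consists of the triples $(i,x,\sigma)$ with $i\in[k]$, $x\in\{0,\dots,(n+1)P-1\}^n$ and $\sigma\in\F_{q_i}$. Let $v_{g,i}\in\{0,\dots,q_i-1\}^n$ be the integer vector that represents $\xi_iu_{g,i}$. For each $a\in\{0,\dots,nP-1\}^n$, family $g$ has the set
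\[ F_{g,a}=\big\{\big(i,\ a+v_{g,i},\ \sigma_g(i,a+v_{g,i})\big):i\in[k]\big\}. \]
These $b_0=(nP)^n$ sets are pairwise disjoint, because the first two entries of a triple determine $a$.

We have $|V_0|\le kP((n+1)P)^n$. This is at most $3kPb_0$, and by (\ref{eq:n}) it is also at most $k^{8n}\le d/2$. Take $\lfloor d/(2|V_0|)\rfloor$ disjoint copies of $V_0$, and let family $g$ consist of its sets in all copies. Then $|V|\le d/2$ and
\begin{equation}\label{eq:b}
b\ge\frac{d\,b_0}{4|V_0|}\ge\frac d{12kP}.
\end{equation}

Every triple $(i,x,\sigma)$ covered by family $g$ satisfies $\sigma=\sigma_g(i,x)$. Let $h\ne g$ be another family and let $\Delta_i=u_{h,i}-u_{g,i}$. Family $g$ can cover the $i$-th element of $F_{h,a}$ only if $\sigma_h(i,x)=\sigma_g(i,x)$ for $x\equiv a+\xi_iu_{h,i}$. Expanding both sides, this condition becomes
\begin{equation}\label{eq:collide}
2\langle a,\Delta_i\rangle+\xi_i\langle\Delta_i,\Delta_i\rangle=0\quad\text{in }\F_{q_i}.
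\end{equation}
It remains to choose the data so that there are at least $d^C$ families and, for all $h\ne g$ and all $a$, equation (\ref{eq:collide}) holds for at most $\theta$ indices $i$.

\paragraph*{The case $k\ge(\log d)^{4/3}$}
Let all $q_i$ equal one prime $q\in[k,2k]$, and let $P=2k$, $\xi_i=i$ and $\tau=180C$. The families correspond to the polynomials $u_g(t)$ of degree less than $\tau$ whose coefficients are vectors in $\{0,\dots,\lfloor k^{1/9}\rfloor\}^n$. We set $u_{g,i}=u_g(i)\bmod q$. By (\ref{eq:n}), there are at least $k^{n\tau/9}\ge d^C$ families.

Let $\Delta=u_h-u_g$ have degree $j$ and leading coefficient $w\in\mathbb Z^n$. Since $n\le\log d\le k^{3/4}$, we have $0<\lVert w\rVert^2\le nk^{2/9}<q$. Thus $2\langle a,\Delta(t)\rangle+t\langle\Delta(t),\Delta(t)\rangle$, whose leading coefficient is $\lVert w\rVert^2$, has degree exactly $2j+1$ over $\F_q$. So (\ref{eq:collide}) holds for fewer than $2\tau$ indices, and (\ref{eq:b}) gives $b\ge d/(24k^2)$.

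\paragraph*{The case $k<(\log d)^{4/3}$}
Here a squared length may vanish modulo a prime near $k$. We therefore replace polynomials by integers, as in Chinese remainder codes~\cite{GRS00}. Let $q_1<\dots<q_k$ be the $k$ smallest primes above $k$, and let $P=q_k$. By Chebyshev's bound, $P=\cO(k\log k)$, and $P\le k^2$ for large $d$. Let $\tau=20C$ and $\xi=k^{\tau+9}$. The families correspond to the vectors $u_g\in\{0,\dots,k^\tau-1\}^n$, and $u_{g,i}$ and $\xi_i$ are the residues of $u_g$ and $\xi$ modulo $q_i$. By (\ref{eq:n}), there are $k^{n\tau}\ge d^C$ families.

With $\Delta=u_h-u_g\ne0$, equation (\ref{eq:collide}) says that $q_i$ divides the integer $D=2\langle a,\Delta\rangle+\xi\lVert\Delta\rVert^2$, which does not depend on $i$. We have $|2\langle a,\Delta\rangle|\le2n^2Pk^\tau\le2k^{\tau+8}<\xi$, and hence
\[ 0<D<\xi(1+nk^{2\tau})\le k^{3\tau+13}. \]
So $D$ has fewer than $3\tau+13$ prime divisors above $k$, and (\ref{eq:b}) gives $b=\Omega(d/(k^2\log k))$.

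In all cases $\theta=360C$ suffices. \qed

\end{document}
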